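\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{model}{Model}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Densification and bounded distances\\ in the forest fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leskovec, Kleinberg, and Faloutsos introduced the forest fire model in 2005 to explain why growing networks become denser while their distances shrink. They observed both effects in simulations and left a proof open. We prove that the model has a phase in which it densifies and its distances stay bounded. Suppose that the forward burning probability is positive and the backward burning probability exceeds $1/2$. Then, with positive probability, the graph on $t$ vertices has $\Theta(t^2)$ edges and effective diameter at most $3$ for all large $t$. This holds for every seed graph, and the probability tends to one for large complete seeds. The constant $1/2$ cannot be lowered. We also prove that when both burning probabilities are close to one, the graph almost surely has at least $t^{2-\eps}$ edges for all large $t$, whatever the seed.
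\end{abstract}

\section{Introduction}

Many real-world graphs get denser as they grow. Leskovec, Kleinberg, and Faloutsos~\cite{LKF05,LKF07} followed several networks over time and found that the number of edges grows superlinearly in the number $t$ of vertices. It grew like $t^{1.68}$ in an arXiv citation graph, and like $t^{1.18}$ in the graph of autonomous systems of the Internet. They also measured the \emph{effective diameter}, whose integer version is the least $d$ such that $90\%$ of the pairs of vertices are within distance $d$. It did not grow, even logarithmically; it decreased. The two observations are known as \emph{densification} and \emph{shrinking diameter}.

To explain them, the same authors proposed the \emph{forest fire model}. Each new vertex chooses a random \emph{ambassador} and starts a fire there. A burning vertex recursively sets fire to geometrically distributed numbers of its out-neighbours and in-neighbours, with means $p/(1-p)$ and $q/(1-q)$. The new vertex is then joined to everything that has burned. The parameters $p$ and $q$ are the \emph{forward} and \emph{backward burning probabilities}. Simulations show a sharp transition from sparse graphs to densifying graphs whose distances stop growing.

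Proving that the model behaves in this way was left as an open problem; see~\cite{KLLMM}. Mehrabian~\cite{Meh} showed that the diameter is $O(\log t)$ for all parameters. His proof uses only the edges to the ambassadors, so it cannot see the transition. Kanade, Levi, Lotker, Mallmann-Trenn, and Mathieu~\cite{KLLMM} proved a bounded-distance result for a restricted model without backward burning. As far as we know, neither densification nor a bounded effective diameter has been proved for the original model.

We prove both. Our main result, Theorem~\ref{thm:main}, concerns all parameters with $p>0$ and $q>1/2$. It says that for every seed graph, with positive probability, at all large times $t$ the graph has $\Theta(t^2)$ edges and $99\%$ of its vertices are within distance $3$ of one another. The probability tends to one if the seed is a large transitive tournament. Together with a simple upper bound, this establishes a phase transition: the expected number of edges is
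\[
\Theta(t)\quad\text{if}\quad \frac{p}{1-p}+\frac{q}{1-q}<1,
\qquad\qquad
\Theta(t^2)\quad\text{if}\quad p>0\ \text{ and }\ q>\frac12 .
\]
The boundaries of the two regions meet at $(p,q)=(0,1/2)$, so the constant $1/2$ is best possible. Our second result, Theorem~\ref{thm:as}, holds with probability one. If $p$ and $q$ are close enough to $1$, then for every seed the graph eventually has at least $t^{2-\eps}$ edges.

We do not determine the whole phase diagram. The parameters between the two regions remain open, and they include the values, such as $(0.38,0.35)$, at which intermediate exponents were measured in~\cite{LKF07}. We also do not know whether the event in Theorem~\ref{thm:main} always has probability one.

\subsection{Our technique and outline of the paper}

As in~\cite{Meh}, we use the fact that the edges to the ambassadors form a random recursive tree. The work lies in controlling the other edges. A fire reshapes the graph on which later fires run, and we have no monotonicity to rely on. So we look for a dense structure that reproduces itself.

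Call a vertex \emph{major} if its fire burned all earlier major vertices, apart from the very old ones. The major vertices that are not very old form a clique, and we aim to show that they keep a positive density.

In Section~\ref{sec:one} we study one fire. Since $q>1/2$, backward burning inside the clique is a supercritical branching process. It moves towards the youngest vertices, where it runs out of room, and forward burning brings it back to older ones. This shows that a fire can become large, but we need it to burn the \emph{whole} clique. Here we use the recursive order of burning. Some vertices are selected early but have to wait until a long recursive call has finished; we call them \emph{buried}. When their turn comes, few unburned neighbours remain to choose from, and they finish off the clique. Thus a fire burns either very few major vertices or all of the clique.

In Section~\ref{sec:many} we study the sequence of fires. A constant fraction of the fires die out at once. The resulting vertices could start branches of the recursive tree that drift away from the clique, and any constant rate of such losses would lower the exponent $2$ in our bound. Buried vertices prevent this, as they lead large fires down these branches. We show that the rate of loss is summable over dyadic time scales, and the main theorem follows.

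Section~\ref{sec:as} proves the almost sure bound by a separate argument, which applies to an arbitrary graph. It shows that the expected size of a fire is at least nearly the average degree.

\subsection{Related work}

The closest work is that of Kanade et al.~\cite{KLLMM}. In their version of the model the fire follows out-edges only, and they show that the expected distance from a new vertex to the seed stays bounded when burning is strong enough. Such a fire can burn only seed vertices and ancestors of the new vertex in the recursive tree. Out-degrees are then $O(\log t)$, so polynomial densification is impossible.

Densification and small distances have been proved for other models, designed to be tractable. Examples are the affiliation networks of Lattanzi and Sivakumar~\cite{LS} and the iterated local transitivity model of Bonato, Hadi, Horn, Pra{\l}at, and Wang~\cite{BHHPW}. A densification transition also occurs when a new vertex copies each edge of a random old vertex independently; see Lambiotte, Krapivsky, Bhat, and Redner~\cite{LKBR}, and Dey, Maitra, Manthripragada, and Terlov~\cite{DMMT} for recent rigorous results. In that model the expected number of edges obeys a linear recurrence. A fire, in contrast, has unbounded depth and is steered by the set it has already burned.

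\subsection{Notation}

Vertices are positive integers, numbered in order of birth, and intervals are intervals of integers. We write $[t]=\{1,\dots,t\}$. Directions are ignored when we speak of adjacency, cliques, and distances. The graph on $t$ vertices is $G_t$, its number of edges is $e_t$, and $\F_t$ is the history of the process up to $G_t$. In Sections~\ref{sec:model}--\ref{sec:many}, the letter $c$ denotes a positive constant that depends only on $p$ and $q$ and may change from one occurrence to the next.

\section{The model and basic estimates}
\label{sec:model}

\begin{model}
\label{model}
Let $p,q\in[0,1)$. The \emph{seed} $G_N$ is a weakly connected directed graph on $[N]$, without loops and with at most one edge between any two vertices. For $t\ge N$ we obtain $G_{t+1}$ by running a \emph{fire} on $G_t$. Initially no vertex is marked. A uniformly random vertex of $G_t$, the \emph{ambassador}, is marked and processed. Processing a vertex $u$ means the following.
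\begin{enumerate}
\item Fresh independent variables $X$ and $Y$ are drawn, with $\p{X=i}=(1-p)p^i$ and $\p{Y=i}=(1-q)q^i$ for $i\ge0$.
\item Vertex $u$ \emph{picks} $X$ unmarked out-neighbours and then $Y$ unmarked in-neighbours, one at a time and uniformly at random. If there are too few in some direction, it picks all of them. Each picked vertex is marked.
\item The picked vertices are processed recursively, in the order in which they were picked.
\end{enumerate}
The vertices that get marked are said to be \emph{burned}. The new vertex $t+1$ receives an edge to each of them.
\end{model}

This is the basic forest fire model of~\cite{LKF07}, with the order of the recursion spelled out. Our $p$ and $q$ are called $p$ and $rp$ in~\cite{LKF07}, and $1-p$ and $1-q$ in~\cite{Meh}.

Items 1 and 2 form the \emph{step} of $u$, and items 1--3 form the \emph{call} of $u$. The steps of a fire are numbered $1,2,\dots$. A vertex is \emph{pending} if it is marked but has not yet made its step. The pending vertices form a stack: if two of them were marked at different steps, then the call of the later one is completed before the earlier one makes its step.

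Put $a=\E X=p/(1-p)$ and $b=\E Y=q/(1-q)$. The sparse phase needs only the usual comparison with a branching process.

\begin{theorem}
\label{thm:sparse}
If $a+b<1$, then $\E e_t=\Theta(t)$, and almost surely $e_t=\Theta(t)$.
\end{theorem}

\begin{proof}
The sizes of the fires are bounded by independent copies of the total size of a Galton--Watson tree with offspring $X+Y$. This size has mean $1/(1-a-b)$. Apply the strong law of large numbers, and note that $e_t\ge t-1$.
\end{proof}

The following is our main result. It is proved in Sections~\ref{sec:one} and~\ref{sec:many}.

\begin{theorem}
\label{thm:main}
For every $q\in(1/2,1)$ there is $\gamma>0$ with the following property. Let $p\in(0,1)$ and $\eps>0$. Let $\mathcal D$ be the event that, for all sufficiently large $t$, we have $e_t\ge\gamma t^2$ and some $(1-\eps)t$ vertices of $G_t$ are pairwise within distance $3$. Then:
\begin{enumerate}[(a)]
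\item $\p{\mathcal D}>0$ for every seed. In particular, $\E e_t=\Theta(t^2)$.
\item If the seed has an edge from $v$ to $u$ whenever $u<v\le N$, then $\p{\mathcal D}\to1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

We will use two simple estimates many times.

\begin{lemma}
\label{lem:count}
Let $A_1,A_2,\dots$ be events adapted to a filtration $(\mathcal G_i)$, let $P_i=\p{A_i\mid\mathcal G_{i-1}}$, and let $x>0$. With probability at least $1-e^{-x}$, for every $j$ at least $\frac12(P_1+\dots+P_j)-x$ of the events $A_1,\dots,A_j$ occur.
\end{lemma}

\begin{proof}
Since $1-(1-1/e)P_i\le e^{-P_i/2}$, the sequence $\exp\sum_{i\le j}(P_i/2-\mathbf 1_{A_i})$ is a nonnegative supermartingale. Apply the maximal inequality.
\end{proof}

\begin{lemma}
\label{lem:pick}
Let $p,q>0$. Suppose that $u$ is about to make its step in a fire on $G_t$, and let $B$ be a set of unmarked neighbours of $u$. The probability that $u$ picks exactly one vertex, and that this vertex lies in $B$, is at least $c|B|/t$. It is also at least $c$ times the probability that $u$ picks some vertex of $B$.
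\end{lemma}

\begin{proof}
Let $f^+$ and $f^-$ be the proportions of $B$ among the unmarked out-neighbours and in-neighbours of $u$, taken to be $0$ if there are none. Considering $(X,Y)=(1,0)$ and $(0,1)$, we see that the first probability is at least $c(f^++f^-)$. Moreover $f^++f^-\ge|B|/t$, and the expected number of picks in $B$ is at most $af^++bf^-$.
\end{proof}

\section{A single fire: buried vertices}
\label{sec:one}

In this section and the next we fix $p\in(0,1)$ and $q\in(1/2,1)$. Since $\E Y>1$, we can choose $\eta\in(0,1/4)$ such that $1/\eta$ is an integer and
\[
\mu:=(1-4\eta)\,\E\min\{Y,1/\eta\}>1 .
\]
Let $\xi$ be a binomial variable with $\min\{Y,1/\eta\}$ trials and success probability $1-4\eta$, so that $\E\xi=\mu$. By the second moment method there is $\rho_0>0$ such that, for every $g$, a Galton--Watson tree with offspring $\xi$ has at least $\mu^g/2$ individuals in generation $g$ with probability at least $\rho_0$. Put
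\[
\rho_1=q\rho_0/4,\qquad \rho=\rho_1/5,\qquad A=6/\rho_1 .
\]
These constants depend only on $q$.

To each time $t$ we attach the following scales. Let $n=2^k\le t<2n$, let $\ell$ be the least power of two that is at least $k^A$, and let
\[
\lambda=n/\ell,\qquad m=n/\ell^4 .
\]
We assume that $N$, and hence $k$, is large enough in terms of $p$ and $q$. Note that $\ell\ge k^6$ and that every fixed power of $\ell$ is $n^{o(1)}$. Also, $\ell$ at most doubles when $k$ increases by three. So $\lambda$ is nondecreasing in $t$, and at times before $n/4$ it is at most half of its value at time $t$.

We also assume that the seed is \emph{saturated}, meaning that every $v\in(\sqrt N,N]$ has an edge to each smaller vertex. Then every edge with an endpoint above $\sqrt N$ points to its smaller endpoint.

\begin{definition}[major vertices]
In the seed, the \emph{major} vertices are those in $(\sqrt N,N]$. For $t\ge N$, vertex $t+1$ is \emph{major} if its fire burns all major vertices in $(\lambda,t]$. We write $s(u)$ for the number of in-neighbours of $u$ in $G_t$ that are not major.
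\end{definition}

Let $K$, $K^+$, and $K^-$ be the sets of major vertices in $(\lambda/2,t]$, $(\lambda,t]$, and $(\lambda/2,n/4]$, respectively. By the properties of $\lambda$, both $K^+$ and $K^-$ are cliques.

\begin{definition}[regular graphs, fit vertices]
The graph $G_t$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item $(2^j,2^{j+1}]$ contains at least $\rho2^j$ major vertices whenever $\lambda/2\le2^j\le n/2$;
\item $\sum_{u\in K}s(u)\le n\ell$.
\end{enumerate}
A vertex $u$ is \emph{crowded} if $s(u)>\sqrt n$. It is \emph{fit} if $u>\lambda$, it is not crowded, and it has at least $n^{0.9}$ major in-neighbours.
\end{definition}

For the rest of this section we fix a regular $G_t$ and run one fire on it. An event holds \emph{with overwhelming probability (w.o.p.)} if it fails with probability $e^{-\Omega(k^2)}$, uniformly in $G_t$. This allows union bounds over $n^{O(1)}$ events. We always apply Lemma~\ref{lem:count} with $x=k^2$.

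By (R2), at most $\ell\sqrt n$ vertices of $K$ are crowded. Let $M$ and $M'$ be the sets of uncrowded major vertices in $(n/8,n/4]$ and $(n/16,n/8]$, respectively. Each has at least $cn$ elements. As $M\subseteq K^+\cap K^-$, each vertex of $M$ is adjacent to all other vertices of $K$.

Let $\tau_i$ be the step at which the number of marked vertices of $K$ first reaches $im$, or $\infty$ if there is no such step. Put $\tau=\tau_4$, and call the first $\tau$ steps \emph{early}. A call is \emph{long} if at least $k^2$ vertices of $K$ make their steps in it. The fire \emph{ignites} if the call of the ambassador is long, that is, if it burns at least $k^2$ vertices of $K$.

\subsection{Backward burning in a clique}

Given a set $R$ and $u\in R$, let the \emph{rank} $r(u)$ be the number of elements of $R$ larger than $u$. A pick $v$ of $u$ is \emph{good} if $v\in R$, $v>u$, and $r(v)\ge\eta r(u)$.

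\begin{lemma}
\label{lem:good}
Let $R\subseteq K$ be a clique of uncrowded vertices, and let $u\in R$ be about to make its step. Suppose that $r(u)\ge n^{0.6}$, that at most $\eta r(u)$ vertices of $R$ are marked, and that $R$ contains every unmarked uncrowded major vertex larger than $u$. Then the number of good picks of $u$ stochastically dominates $\xi$.
\end{lemma}

\begin{proof}
Vertex $u$ has at most $r(u)+\sqrt n+\ell\sqrt n\le(1+\eta)r(u)$ unmarked in-neighbours. At each of its first $1/\eta$ backward picks, at least $(1-2\eta)r(u)-1-1/\eta\ge(1-3\eta)r(u)$ of them would be good. So each of these picks is good with conditional probability at least $1-4\eta$.
\end{proof}

\begin{lemma}
\label{lem:ignite}
Let $Q$ be $K^+$ or $K^-$, and let an uncrowded $v\in Q$ be about to make its step. Suppose that at least $n^{0.7}$ unmarked uncrowded vertices of $Q$ are larger than $v$. If $Q=K^-$, suppose also that all major vertices above $n/4$ are marked. Then, with conditional probability at least $\rho_0$, the call of $v$ marks at least $\ell^{21}$ vertices of $Q$.
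\end{lemma}

\begin{proof}
Let $R$ consist of $v$ and all currently unmarked uncrowded vertices of $Q$ larger than $v$. Put $g=\lceil\sqrt k\rceil$. A vertex reached from $v$ by at most $g$ successive good picks has rank at least $\eta^gn^{0.7}\ge n^{0.6}$. Lemma~\ref{lem:good} applies to each such vertex, as long as the call has marked fewer than $\ell^{21}$ vertices of $Q$.

We can therefore couple the call with a Galton--Watson tree with offspring $\xi$ so that one of two things happens. Either the call marks $\ell^{21}$ vertices of $Q$, or the individuals in generations $1,\dots,g$ correspond to distinct vertices of $Q$ marked by the call. With probability at least $\rho_0$, generation $g$ has at least $\mu^g/2\ge\ell^{21}$ individuals.
\end{proof}

Backward burning alone would stop near the top of the clique. The next lemma uses forward burning to keep it going.

\begin{lemma}
\label{lem:long}
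W.o.p., every long call contains a step that is not early.
\end{lemma}

\begin{proof}
Let $R$ be the set of uncrowded vertices of $K^+$, and choose $\beta>0$ with $\mu\eta^\beta>1$. Put $\phi(u)=(r(u)/2n)^\beta$ for $u\in R$, and $\phi(u)=0$ otherwise. Define the \emph{gain} of the step of $u$ to be
\[
\min\Big\{1/\eta,\ \sum_{v\text{ picked by }u}\phi(v)\Big\}-\phi(u).
\]

Consider an early step of a vertex $u\in K$. By (R1) every vertex of $M$ has rank at least $cn$, and by Lemma~\ref{lem:pick} vertex $u$ picks one of them with probability at least $c$. So the expected gain is at least $c_1-\phi(u)$ for a constant $c_1>0$. If $\phi(u)>c_1/2$, then $r(u)\ge cn\ge4m/\eta$, and Lemma~\ref{lem:good} shows that the expected gain is at least $(\mu\eta^\beta-1)\phi(u)$. Thus the conditional expected gain is always at least $c$. The gains are bounded. By Azuma's inequality and a union bound, w.o.p.\ any $k^2$ or more successive early steps of vertices of $K$ have positive total gain.

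On the other hand, every vertex picked during a call also makes its step during that call. So the total gain of a call is at most $0$. Steps of vertices outside $K$ have nonnegative gain. Hence the steps of vertices of $K$ in a call have total gain at most $0$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:M}
W.o.p., no vertex picks more than $k^2$ vertices, and every run of consecutive early steps that marks at least $\ell$ vertices of $K$ contains the step of a vertex of $M$.
\end{lemma}

\begin{proof}
The first claim follows from the geometric tails of $X$ and $Y$. Condition on the past and on the event that a given early step marks a vertex of $K$. By two applications of Lemma~\ref{lem:pick}, with probability at least $c$ this vertex is the only pick of the step, and its own only pick lies in $M$. A vertex of $M$ then makes its step two steps later.

A run as in the statement has at least $\ell/k^2\ge k^4$ steps that mark a vertex of $K$. We make the above trial at every second such step, so that each trial is decided before the next begins. W.o.p., any $k^3$ successive trials include a success.
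\end{proof}

\subsection{Burning the whole clique}

\begin{definition}[buried vertices]
A major vertex $v>n/8$ \emph{buries} $x$ if $v$ picks exactly two vertices, both of them out-neighbours, the first lies in $M'$ and has a long call, and the second is $x$.
\end{definition}

Suppose that such a $v$ is about to make an early step, and let $B$ be a set of unmarked out-neighbours of $v$. All of $M'$ consists of out-neighbours of $v$, and at least $cn$ of them are unmarked. Considering $(X,Y)=(2,0)$ and applying Lemma~\ref{lem:ignite} to the first pick, we get
\begin{equation}
\label{eq:bury}
\p{v\text{ buries a vertex of }B\mid\text{past}}\ge c|B|/n .
\end{equation}
By Lemma~\ref{lem:long}, w.o.p.\ every vertex buried at an early step is still pending after step $\tau$.

\begin{lemma}
\label{lem:sweep}
W.o.p.\ the following holds. If the fire ignites, then $\tau<\infty$ and all of $K^+$ is burned, so $t+1$ is major. Moreover, if a vertex is marked by step $\tau_1+1$ and is pending after step $\tau$, then all of $K^+$ is marked before this vertex makes its step.
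\end{lemma}

\begin{proof}
Ignition implies $\tau<\infty$ w.o.p., by Lemma~\ref{lem:long}. Let $C_1$ and $C_2$ be the sets of major vertices $u$ with $s(u)\le\ell^3$ in $(\lambda/2,\lambda]$ and $(\lambda,2\lambda]$, respectively. By (R1) and (R2), before any early step each of these sets has at least
\[
\rho\lambda/2-n/\ell^2-4m\ge n/\ell^2
\]
unmarked vertices. They are out-neighbours of every vertex of $M$. Put $h=n/\ell^8$.

\emph{Filling the stack.} Fix $i\in\{1,2\}$, and make a sequence of attempts after step $\tau_i+1$ and before step $\tau_{i+1}$. An attempt begins at the next step of a vertex of $M$. It ends as soon as we know whether this vertex buries a vertex of $C_i$. By~\eqref{eq:bury}, each attempt succeeds with conditional probability at least $c/\ell^2$.

Assume the conclusions of Lemma~\ref{lem:M}. An attempt marks at most $3k^2$ vertices of $K$, and fewer than $\ell$ are marked while we wait for the next attempt. So if $\tau<\infty$, at least $m/(3\ell)$ attempts are begun. By Lemma~\ref{lem:count}, w.o.p.\ at least $cm/\ell^3-k^2\ge2h$ of them succeed.

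We may thus assume that after step $\tau$ the stack contains $2h$ vertices of $C_2$, below them $2h$ vertices of $C_1$, and below these all pending vertices that were marked by step $\tau_1+1$. We call these $4h$ vertices \emph{cleaners}. Their calls are disjoint.

\emph{The cleaners in $C_2$.} Let $Q=K^+$. Suppose that a cleaner is about to make its step while $Q$ has at least $n/\ell^{12}$ unmarked vertices. The cleaner is adjacent to all of them. By Lemma~\ref{lem:pick}, with probability at least $c/\ell^{12}$ its only pick lies in the lower half of the unmarked uncrowded vertices of $Q$. In that case, by Lemma~\ref{lem:ignite}, its call marks $\ell^{21}$ vertices with probability at least $\rho_0$. Since
\[
(ch/\ell^{12}-k^2)\,\ell^{21}>2n,
\]
Lemma~\ref{lem:count} shows that w.o.p.\ fewer than $n/\ell^{12}$ vertices of $Q$ are unmarked after the calls of the first $h$ cleaners.

Now let $u$ be one of the next $h$ cleaners, and suppose that some major vertex above $2\lambda$ is unmarked when $u$ makes its step. This vertex is an in-neighbour of $u$. All unmarked major in-neighbours of $u$ lie in $Q$, and $s(u)\le\ell^3$. Hence $u$ marks a vertex of $Q$ with probability at least $q/(2\ell^3)$. Since
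\[
qh/(4\ell^3)-k^2>n/\ell^{12},
\]
Lemma~\ref{lem:count} shows that w.o.p.\ all major vertices above $2\lambda$ are marked once these $h$ calls are completed.

\emph{The cleaners in $C_1$.} All major vertices above $n/4$ are now marked. So the argument can be repeated with $Q=K^-$, and with $\lambda$ in place of $2\lambda$. It shows that w.o.p.\ all major vertices above $\lambda$ are marked by the time the call of the last cleaner is completed.
\end{proof}

\subsection{Reaching a given vertex}

The next lemma shows that a fit ambassador is likely to ignite the fire. It also shows that a vertex burned often by the fires that fail to ignite is burned often by those that do.

\begin{lemma}
\label{lem:extend}
Condition on the ambassador being a given fit vertex $x$. For every vertex $z$,
\[
\p{\text{the fire ignites and burns }z}\ge2\rho_1\,\p{\text{the fire does not ignite and burns }z}.
\]
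In particular, $t+1$ is major with probability at least $\rho_1$.
\end{lemma}

\begin{proof}
The \emph{record} of a fire is the sequence of the lists of picks made at its steps. Fix a record $\omega$ that burns $z$ and does not ignite. Call an in-neighbour $v$ of $x$ \emph{admissible} if it is major, uncrowded, not burned in $\omega$, and smaller than at least $n^{0.8}$ major vertices. At most $\sqrt n+\ell\sqrt n+k^2+n^{0.8}$ in-neighbours are not admissible. So if $x$ has in-degree $d$, at least $d/2$ are admissible.

For an admissible $v$, consider the event that $x$ picks its list from $\omega$ followed by $v$, and that all subsequent steps before the step of $v$ are as in $\omega$. We compare its probability with that of $\omega$. If $j$ in-neighbours are available, a given list of $i\le j$ of them is picked with probability
\[
\frac{q^i(1-q)}{j(j-1)\cdots(j-i+1)}\quad\text{if }i<j,\qquad\text{and}\qquad\frac{q^i}{j!}\quad\text{if }i=j .
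\]
The same holds for out-neighbours with $p$ in place of $q$. Appending $v$ to the list of $x$ multiplies its probability by at least $q/d$. At the other steps, marking $v$ can only remove an available vertex that is not on the list, and this does not decrease the probability of the list. So the event has probability at least $(q/d)\p{\omega}$.

On this event at most $k^2$ vertices of $K$ are marked when $v$ makes its step. By Lemma~\ref{lem:ignite}, the fire then ignites with probability at least $\rho_0$. The events for different pairs $(\omega,v)$ are disjoint. Summing over these pairs gives the inequality, since $q\rho_0/2=2\rho_1$.

Taking $z=x$, we see that the fire ignites with probability at least $2\rho_1/(1+2\rho_1)\ge4\rho_1/3$. The last claim follows from Lemma~\ref{lem:sweep}.
\end{proof}

For $x>\lambda$, let $D(x)$ be the number of major in-neighbours of $x$ larger than $n/8$. A uniform pick among all in-neighbours of $x$ is very unlikely to hit a given one. The next lemma does much better by making $x$ wait until its major in-neighbours are marked.

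\begin{lemma}
\label{lem:relay}
Suppose that at least half of the vertices of $G_t$ are fit. There is a set $\mathcal E_t$ of at most $km$ vertices, determined by $G_t$, with the following property. If $x>\lambda$, $x\notin\mathcal E_t$, $s(x)\le\ell^{10}$, and $D(x)\ge n^{0.9}$, then for every in-neighbour $y$ of $x$,
\[
\p{t+1\text{ is a major in-neighbour of }y}\ge\frac{D(x)}{n\ell^{16}} .
\]
\end{lemma}

\begin{proof}
Consider the vertices $x>\lambda$ with $s(x)\le\ell^{10}$. Say that $x$ is \emph{served} if it makes its step while at most $2\ell^{10}$ of its in-neighbours are unmarked. Say that it is \emph{wasted} if it makes an early step without being served.

The step of a wasted vertex marks a vertex of $K$ with conditional probability at least $q/2$. At most $4m$ early steps mark a vertex of $K$, so the expected number of wasted vertices is at most $8m/q$. Let $\mathcal E_t$ be the set of vertices that are wasted with probability more than $\rho_1/8$. Then $|\mathcal E_t|\le64m/(q\rho_1)\le km$.

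Let $x$ and $y$ be as in the statement. If $x$ is served, then at least $k^2$ vertices of $K$ are already marked, so the fire ignites. Also, $y$ is then burned with conditional probability at least $q/(2\ell^{10})$. By Lemma~\ref{lem:sweep}, it suffices to prove that
\begin{equation}
\label{eq:served}
\p{x\text{ is served}}\ge\frac{cD(x)}{n\ell^5}.
\end{equation}

Let $\mathcal U$ be the event that $\tau_1<\infty$ and $x$ is unmarked after step $\tau_1$. Suppose that the fire ignites, $x$ is not wasted, and $\mathcal U$ fails. Then w.o.p.\ $x$ either makes an early step or is pending after step $\tau$. In the first case it is served because it is not wasted, and in the second case it is served by Lemma~\ref{lem:sweep}. The fire ignites with probability at least $\rho_1/2$, by Lemma~\ref{lem:extend}. Hence
\[
\p{x\text{ is served}}+\p{\mathcal U}\ge\rho_1/4,
\]
and we may assume that $\p{\mathcal U}\ge\rho_1/8$.

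Call a step \emph{timely} if it is among the first $\tau_1$ steps and $x$ is unmarked before it. Fix a major in-neighbour $v>n/8$ of $x$. Let $\alpha$ be the probability that $v$ is the ambassador or is marked at a timely step. On $\mathcal U$ all of the first $\tau_1$ steps are timely, and by Lemma~\ref{lem:M} w.o.p.\ at least $m/(3\ell)$ of them are made by vertices of $M$. A step of a vertex of $M$ marks $v$ with conditional probability at least $c/n$, if $v$ is still unmarked. Therefore
\[
\alpha\ge\frac cn\cdot\frac{m}{3\ell}\,\big(\p{\mathcal U}-\alpha-o(1)\big),
\]
which gives $\alpha\ge c/\ell^5$.

By Lemma~\ref{lem:pick}, with probability at least $c\alpha$ vertex $v$ is the ambassador or the only pick of a timely step. It then makes the next step, with $x$ still unmarked. By~\eqref{eq:bury}, it buries $x$ with conditional probability at least $c/n$. These events are disjoint for different $v$. So $x$ is buried by step $\tau_1+1$ with probability at least $cD(x)/(n\ell^5)$. By Lemmas~\ref{lem:long} and~\ref{lem:sweep}, w.o.p.\ such a vertex is served. This proves~\eqref{eq:served}.
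\end{proof}

\section{Many fires: kept and lost vertices}
\label{sec:many}

We now run the process from a saturated seed. The ambassador chosen by a vertex is called its \emph{parent}. This defines a random recursive forest whose roots are the seed vertices. A vertex counts as one of its own descendants. We will follow most of the forest and give up on the rest.

\begin{definition}[kept and lost vertices]
All seed vertices are \emph{kept}. For $t\ge N$, vertex $t+1$ is \emph{kept} if its parent is kept, its parent is fit in $G_t$, and $t+1$ either is major or has out-degree at most $\ell$. All other vertices are \emph{lost}.
\end{definition}

Fix $\eps\in(0,1/4)$. Let $T$ be the first time $t\ge N$ at which one of the following fails:
\begin{enumerate}[({I}1)]
\item $G_t$ is regular;
\item at most $n/k^2$ kept vertices are not fit in $G_t$;
\item at most $\eps t$ vertices of $G_t$ are lost.
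\end{enumerate}
For $t<T$ at least half of the vertices are fit, so all lemmas of Section~\ref{sec:one} apply to the fire on $G_t$. We will show that the three conditions hold at all finite times $t\le T$, which forces $T=\infty$.

In this section \emph{a.a.s.}\ means with probability tending to $1$ as $N\to\infty$, uniformly over saturated seeds. Claims about $t$ are made simultaneously for all finite $t$ with $N\le t\le T$, and $n,k,\ell,\lambda,m$ refer to $t$. If we have $n^{O(1)}$ events for each $k$, each holding w.o.p., then a.a.s.\ all of them hold.

\begin{lemma}
\label{lem:basic}
A.a.s.\ the following hold.
\begin{enumerate}[(a)]
\item If $t<T$ and the fire on $G_t$ ignites, then $t+1$ is major.
\item Every interval $I\subseteq(\sqrt N,t]$ with $|I|\ge\sqrt n$ contains at least $\rho|I|$ major vertices.
\item Every vertex larger than $\lambda$ has at most $\ell^2$ descendants in $G_t$.
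\item For every vertex $y$ and every interval $I\subseteq(\max\{y,N\},t]$, the number of major in-neighbours of $y$ in $I$ is at least
\[
\frac12\sum_{v\in I}\p{v\text{ is a major in-neighbour of }y\mid\F_{v-1}}-k^2 .
\]
\item $G_t$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:sweep}, and part (d) from Lemma~\ref{lem:count}. By Lemma~\ref{lem:extend}, each vertex in $(N,T]$ is major with conditional probability at least $\rho_1/2$. All vertices in $(\sqrt N,N]$ are major. So Lemma~\ref{lem:count} gives (b).

The number of descendants of $u$ evolves as a P\'olya urn started at time $u'=\max\{u,N\}$. It exceeds $j$ at time $2n$ with probability
\[
\prod_{i=0}^{j-1}\frac{2n-u'-i}{2n-1-i}\le\Big(1-\frac{u'-1}{2n}\Big)^j ,
\]
for $j\le 2n-u'$, and cannot exceed any larger $j$. For $u>\lambda$ and $j=\ell^2$ this is at most $e^{-\ell/2}$, which gives (c).

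Condition (R1) follows from (b). A vertex of $K$ has belonged to $K$ ever since its birth, or since time $N$ if it is a seed vertex. By (a), each non-major vertex is therefore joined to fewer than $k^2$ vertices of $K$. Hence $\sum_{u\in K}s(u)\le2nk^2\le n\ell$, which is (R2).
\end{proof}

The lost vertices might form large dense subgraphs of their own, and we have no control over these. The next two lemmas show that they interfere little with the kept vertices.

\begin{lemma}
\label{lem:small}
A.a.s., for every $k$, at most $n/k^2$ of the fires run at times $t\in[n,2n)$ with $N\le t<T$ have a fit ambassador, do not ignite, and burn more than $\ell$ vertices.
\end{lemma}

\begin{proof}
Consider the fires in this period that have a fit ambassador. Say that a fire \emph{exhausts} $z$ if it burns $z$ and all in-neighbours of $z$.

We first show that w.o.p.\ a fire that burns $j\ge k^2$ vertices exhausts at least $cj$ of them. Let $Y_1,Y_2,\dots$ be the values of $Y$ drawn at its steps. By Hoeffding's inequality, w.o.p.\ $\sum_{i\le j}\min\{Y_i,1/\eta\}\ge\mu j$ for all $j\ge k^2$. A burned vertex that is not exhausted made all of its $Y$ backward picks, and there are $j-1$ picks in total. So at least $\eta(\mu-1)j$ vertices are exhausted.

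Next fix $z\le2n$, and list in order the fires under consideration that burn $z$. By Lemma~\ref{lem:extend}, each fire on the list ignites with conditional probability at least $\rho_1$. So w.o.p., if the list has at least $k^3$ fires, at least $k^2$ of the first $k^3$ ignite. By Lemma~\ref{lem:basic}(a) they create $k^2$ major in-neighbours of $z$, which stay in $K$ throughout the period. Every later fire that exhausts $z$ must therefore ignite.

Thus each $z$ is exhausted by at most $k^3$ of the fires that do not ignite. The number of such fires that burn more than $\ell$ vertices is at most $2nk^3/(c\ell)\le n/k^2$.
\end{proof}

Call a kept non-major vertex $x>N$ \emph{exposed} at time $t$ if its parent is larger than $\lambda$ and is not crowded in $G_t$.

\begin{lemma}
\label{lem:exposed}
A.a.s., if $t<T$ and the fire on $G_t$ burns at least $\ell^5$ exposed vertices, then it ignites.
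\end{lemma}

\begin{proof}
An exposed vertex has out-degree at most $\ell$. After its step, its parent is marked with conditional probability at least $p/\ell$. By Lemma~\ref{lem:count}, w.o.p.\ if $\ell^5$ exposed vertices are burned, then at least $\ell^3$ of them have a burned parent. By Lemma~\ref{lem:basic}(c) there are at least $\ell$ distinct such parents.

The parent of an exposed vertex $x$ was fit in $G_{x-1}$, and $x-1>\lambda$. So it has at least $n^{0.8}$ major in-neighbours, all in $K$, and at most $\sqrt n$ other in-neighbours. If it makes its step while fewer than $k^2$ vertices of $K$ are marked, then it marks another one with probability at least $q/2$. Since $q\ell/4-k^2\ge k^2$, Lemma~\ref{lem:count} shows that w.o.p.\ the fire ignites.
\end{proof}

\begin{lemma}
\label{lem:fit}
A.a.s., at most $n/k^2$ kept vertices are not fit in $G_t$.
\end{lemma}

\begin{proof}
For a kept vertex $x$, follow parents from $x$ until we reach a major vertex or a seed vertex. This gives the \emph{chain} $x_0<x_1<\dots<x_j=x$, where $j=0$ is allowed. Put $J=\lceil A\log k\rceil$, with the natural logarithm, and $\Delta=n/\ell$. For $0\le i<J$ define the window
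\[
I_i=\big(t-(J-i)\Delta,\ t-(J-i-1)\Delta\big].
\]
All windows lie above $n/2$. We discard four sets of kept vertices, and then show that the others are fit.

\emph{1. Vertices with $j\ge J$ or $x_0\le\lambda$.} Fix $y_0<\dots<y_i$ with $y_1>N$. Consider the event that $y_i\le T$ and that each of $y_1,\dots,y_i$ is kept, is not major, and has the previous vertex as its parent. By Lemma~\ref{lem:extend}, its probability is at most $\prod_{r=1}^i(1-\rho_1)/(y_r-1)$.

For fixed $y_J$, the sum of $\prod_{r=1}^J1/(y_r-1)$ over $y_0<\dots<y_{J-1}<y_J$ is at most $1$. Indeed, it is the probability that $y_J$ has depth at least $J$ in a random recursive tree. So the expected number of kept $x\le\min\{2n,T\}$ with $j\ge J$ is at most $2n(1-\rho_1)^J\le2n/k^6$. The expected number with $x_0\le\lambda$ is at most
\[
\sum_{y\le\lambda}\ \prod_{v=y+1}^{2n}\Big(1+\frac{1-\rho_1}{v-1}\Big)
\le\sum_{y\le\lambda}e\Big(\frac{2n}{y}\Big)^{1-\rho_1}
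=O(n\ell^{-\rho_1})=O(n/k^6).
\]
By Markov's inequality and a sum over $k$, a.a.s.\ we discard at most $n/k^3$ vertices here. For the remaining vertices, $x_0\in K^+$.

\emph{2. Vertices $x>t-J\Delta$.} There are $Jn/\ell$ of these.

\emph{3. Remaining vertices whose chain contains some $y$ with $s(y)>\ell^9$.} Take the first such $y$ in the chain. Either $y\in K^+$, or the parent of $y$ is larger than $\lambda$ and has at most $\ell^9$ non-major in-neighbours. In the second case $y$ has been exposed at all times from its birth until $t$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:exposed}, each non-major vertex is joined to at most $k^2+\ell^5\le2\ell^5$ such vertices $y$. So there are at most $4n/\ell^4$ of them. By Lemma~\ref{lem:basic}(c), they have at most $4n/\ell^2$ descendants.

\emph{4. Remaining vertices whose chain contains some $y$ that is often exceptional.} By this we mean that, for some window $I_i$ lying above $N$, we have $y\in\mathcal E_{v-1}$ for more than half of the $v\in I_i$. At the times $v-1$ the scale is $k$ or $k-1$, so $|\mathcal E_{v-1}|\le8km$. There are thus at most $16Jkm$ such $y$. Those larger than $\lambda$ have at most $16Jkn/\ell^2$ descendants.

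In total we have discarded at most $n/k^2$ vertices. Let $x$ be any other kept vertex, and put $D_i=n/\ell^{18(i+1)}$. For $i<J$ we have $D_i\ge n\exp(-O(\log^2k))\ge n^{0.9}$. We prove by induction on $i\le j$ that $x_i$ has at least $D_i$ major in-neighbours in $I_i$.

The whole chain precedes $I_0$, and $x_0\in K^+$. So every major vertex in $I_0$ is an in-neighbour of $x_0$. By Lemma~\ref{lem:basic}(b) there are at least $\rho\Delta\ge D_0$ of them.

Suppose that the claim holds for some $i<j$. Since $x_{i+1}>N$, all windows lie above $N$. For at least half of the $v\in I_{i+1}$ we have $x_i\notin\mathcal E_{v-1}$. For these $v$, Lemma~\ref{lem:relay} applies in $G_{v-1}$ to $x_i$ and its in-neighbour $x_{i+1}$. To see this, note that $D(x_i)\ge D_i$ in $G_{v-1}$, and that $s(x_i)\le\ell^9\le(\ell/2)^{10}$, while the value of $\ell$ at time $v-1$ is between $\ell/2$ and $\ell$. So each such $v$ is a major in-neighbour of $x_{i+1}$ with conditional probability at least $D_i/(n\ell^{16})$. By Lemma~\ref{lem:basic}(d), the number of major in-neighbours of $x_{i+1}$ in $I_{i+1}$ is at least
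\[
\frac12\cdot\frac\Delta2\cdot\frac{D_i}{n\ell^{16}}-k^2\ge D_{i+1}.
\]

This completes the induction. Hence $x$ has at least $n^{0.9}$ major in-neighbours. Also $x>\lambda$ and $s(x)\le\ell^9\le\sqrt n$, so $x$ is fit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from a saturated seed. By Lemmas~\ref{lem:basic} and~\ref{lem:fit}, a.a.s.\ (I1) and (I2) hold for all finite $t\le T$. It remains to check (I3).

Let $L_t$ be the number of lost vertices in $G_t$. Let $\chi_{t+1}$ be the indicator that $t+1$ is lost although its parent is kept. Then
\[
\frac{L_{t+1}}{t+1}-\frac{L_t}{t}
=\frac{\mathbf 1\{\text{the parent of }t+1\text{ is lost}\}-L_t/t}{t+1}+\frac{\chi_{t+1}}{t+1}.
\]
The first terms on the right are martingale differences whose variances sum to at most $1/N$. By Doob's inequality, a.a.s.\ their partial sums stay below $\eps/2$.

There are two ways to have $\chi_{t+1}=1$. One is that the parent is kept but not fit. For $t<T$ this has conditional probability at most $1/k^2$. So its expected contribution to $\sum_{t<T}\chi_{t+1}/(t+1)$ is at most $\sum_{k\ge\lfloor\log_2N\rfloor}k^{-2}=o(1)$. The other is that the parent is fit, but $t+1$ is not major and has out-degree more than $\ell$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:small}, a.a.s.\ the contribution of these vertices is bounded by the same sum. Since $L_N=0$, a.a.s.\ (I3) holds for all finite $t\le T$. Hence $T=\infty$ a.a.s.

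Suppose that $T=\infty$. The clique $K^+$ has at least $\rho n/2\ge\rho t/4$ vertices, so $e_t\ge\rho^2t^2/40$. At least $(1-2\eps)t$ vertices are fit when $t$ is large. Each of them is adjacent to a vertex of $K^+$, so any two of them are within distance $3$. As $\eps$ was arbitrary, this proves (b) with $\gamma=\rho^2/40$. More generally, it proves that $\p{\mathcal D}\ge1/2$ for every sufficiently large saturated seed.

Finally, take any seed, say on $N_0$ vertices. A fire on $G_t$ burns everything if $X,Y\ge t$ at each of its steps, and this has positive probability. So for any $N\ge N_0^2$, the graph $G_N$ is saturated with positive probability. The Markov property now gives $\p{\mathcal D}>0$. By Fatou's lemma $\liminf\E e_t/t^2\ge\gamma\,\p{\mathcal D}$, and $e_t\le t^2$ always. This proves (a).
\end{proof}

\begin{remark}
Lemma~\ref{lem:sweep} relies on the recursive order of burning in Model~\ref{model}, and we do not claim Theorem~\ref{thm:main} for the variant in which the fire spreads in breadth-first order. The proofs of Theorems~\ref{thm:sparse} and~\ref{thm:as} work for either order.
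\end{remark}

\section{Almost sure densification: dense cores}
\label{sec:as}

For burning probabilities close to $1$, we can prove densification without a favourable start.

\begin{theorem}
\label{thm:as}
For every $\eps>0$ there is $p_0<1$ such that the following holds for all $p,q\in[p_0,1)$ and every seed. Almost surely, $e_t\ge t^{2-\eps}$ for all sufficiently large $t$.
\end{theorem}

Fix $\theta\in(0,1/10)$ and $t\ge2$, and let $d(u)$ be the total degree of $u$ in $G_t$. Define the \emph{value} of an edge with endpoints $u$ and $w$, where $d(u)\le d(w)$, to be $\min\{d(w),2d(u)\}$.

We use a variant of the standard peeling procedure for cores. For $j=1,2,\dots$ in turn, first delete all edges of value less than $j$. Then, as long as some vertex $u$ has at least one but fewer than $\theta d(u)$ remaining edges, delete these edges and call them \emph{dropped}. Let $H_j$ be the graph formed by the edges that remain after round $j$, without isolated vertices. It has three properties:
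\begin{itemize}
\item every vertex $u$ of $H_j$ has $d(u)\ge j/2$;
\item every vertex $u$ of $H_j$ has at least $\theta d(u)$ neighbours in $H_j$;
\item every edge of $H_j$ has an endpoint $w$ with $d(w)\ge j$.
\end{itemize}

\begin{lemma}
\label{lem:core}
If $p$ and $q$ are close enough to $1$ in terms of $\theta$, then a fire whose ambassador lies in $H_j$ burns at least $j$ vertices with probability at least $1-\theta$.
\end{lemma}

\begin{proof}
First let $j\le16/\theta$. The ambassador or one of its neighbours has degree at least $j$. If the ambassador and such a neighbour draw $X,Y\ge16/\theta$, then at least $j$ vertices are burned. This has probability tending to $1$ as $p,q\to1$.

Now let $j>16/\theta$. Suppose that a vertex $u$ of $H_j$ makes its step while fewer than $\theta j/4$ vertices of $H_j$ are marked. It has at least $\theta d(u)/2$ unmarked neighbours in $H_j$, so at least $\theta d(u)/4>2$ in one of the two directions. Until two of them have been picked, each pick in this direction finds one with probability at least $\theta/8$. So $u$ marks two vertices of $H_j$ with probability tending to $1$ as $p,q\to1$, uniformly in $u$ and in the graph. By comparison with a branching process with $0$ or $2$ offspring, with probability at least $1-\theta/2$ the fire burns at least $\theta j/4$ vertices of $H_j$.

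Suppose that this happens but fewer than $j$ vertices are burned. Call a burned vertex \emph{open} if it has an unburned neighbour. An open vertex picked at least $\min\{X,Y\}$ vertices. Every burned vertex of degree at least $j$ is open. If a burned vertex of $H_j$ is not open, then its degree is less than $j$. Its neighbours in $H_j$, of which there are at least $\theta j/2$, are then burned and have degree at least $j$, so they are open. In either case there are at least $\theta j/4$ open vertices.

Fewer than $\theta j/8$ of the open vertices can have $\min\{X,Y\}\ge8/\theta$. So at least $\theta j/8$ of the first $j$ steps have $\min\{X,Y\}<8/\theta$. By Markov's inequality this has probability at most $(8/\theta)\,\p{\min\{X,Y\}<8/\theta}$, which is at most $\theta/2$ when $p$ and $q$ are close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $\sigma(u)$ be the largest $j$ such that $u$ lies in $H_j$. Each vertex $u$ causes fewer than $\theta d(u)$ edges to be dropped, so at most $2\theta e_t$ edges are dropped. An edge $uw$ of value $j$ that is not dropped lies in $H_j$. If $d(u)\le d(w)$ and $r=d(w)/d(u)$, then such an edge satisfies
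\[
\frac{\sigma(u)}{d(u)}+\frac{\sigma(w)}{d(w)}\ge\min\{r,2\}\Big(1+\frac1r\Big)\ge2 .
\]
Summing over the edges gives $\sum_u\sigma(u)\ge2(1-2\theta)e_t$. A nonempty $H_j$ has minimum degree at least $\theta j/2$, and hence at least $\theta^2j^2/8$ edges. So $\sigma(u)\le\sqrt{8e_t}/\theta$ for all $u$.

Let $W$ be the next ambassador, and put $\zeta=\min\{e_{t+1}-e_t,\sigma(W)\}$. By Lemma~\ref{lem:core},
\[
\E[\zeta\mid\F_t]\ge\frac{1-\theta}{t}\sum_u\sigma(u)\ge(2-6\theta)\frac{e_t}{t}.
\]
Since $\zeta\le\sqrt{8e_t}/\theta$ and $e_t\ge t-1$, for all $t$ larger than some constant we have
\[
\E\Big[\frac1{e_{t+1}}\Bigm|\F_t\Big]
\le\frac1{e_t}\Big(1-\E\Big[\frac{\zeta}{e_t+\zeta}\Bigm|\F_t\Big]\Big)
\le\frac1{e_t}\Big(1-\frac{2-7\theta}{t}\Big).
\]
From then on $t^{2-7\theta}/e_t$ is a nonnegative supermartingale, so it is almost surely bounded. Taking $\theta\le\eps/8$ completes the proof.
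\end{proof}

\begin{thebibliography}{9}

\bibitem{BHHPW}
A.~Bonato, N.~Hadi, P.~Horn, P.~Pra{\l}at, and C.~Wang.
Models of online social networks.
\emph{Internet Mathematics}, 6(3):285--313.

\bibitem{DMMT}
P.~S. Dey, N.~Maitra, J.~M. Manthripragada, and G.~Terlov.
Uniform duplication-divergence random graphs I: degrees and local limits.
arXiv:2611.00123, 2026.

\bibitem{KLLMM}
V.~Kanade, R.~Levi, Z.~Lotker, F.~Mallmann-Trenn, and C.~Mathieu.
Distance in the forest fire model: how far are you from Eve?
In \emph{Proceedings of SODA}, 2016.

\bibitem{LKBR}
R.~Lambiotte, P.~L. Krapivsky, U.~Bhat, and S.~Redner.
Structural transitions in densifying networks.
\emph{Physical Review Letters}, 117:218301, 2016.

\bibitem{LS}
S.~Lattanzi and D.~Sivakumar.
Affiliation networks.
In \emph{Proceedings of STOC}, 2009.

\bibitem{LKF05}
J.~Leskovec, J.~Kleinberg, and C.~Faloutsos.
Graphs over time: densification laws, shrinking diameters and possible explanations.
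In \emph{Proceedings of KDD}, 2005.

\bibitem{LKF07}
J.~Leskovec, J.~Kleinberg, and C.~Faloutsos.
Graph evolution: densification and shrinking diameters.
\emph{ACM Transactions on Knowledge Discovery from Data}, 1(1), 2007.

\bibitem{Meh}
A.~Mehrabian.
Justifying the small-world phenomenon via random recursive trees.
arXiv:1410.6397, 2014.

\end{thebibliography}

\end{document}
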